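\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fin}{\mathrm{in}}
\newcommand{\fout}{\mathrm{out}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimum Energy Routing and a Short Proof of the\\ Generalized Lehman-Ron Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lehman and Ron (JCTA, 2001) showed that two matched subsets of layers of the directed hypercube can be linked by vertex disjoint paths. Chakrabarty and Seshadhri (ITCS, 2025) showed that if the layers are not adjacent, this can be done twice without reusing an edge. We give a short proof of both theorems. Among all fractional routings, with no capacities imposed, take the one that minimizes the sum of the squares of the edge flows. Comparing the two ways around a square of the hypercube shows that this routing sends at most $1$ unit through each vertex and, for non-adjacent layers, at most $1/2$ along each edge. A standard rounding then produces the paths.
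\end{abstract}

\section{Introduction}

Order $\{0,1\}^d$ coordinatewise by $\preceq$. The \emph{directed hypercube} $H$ has these points as vertices, and has an edge $(x,y)$ whenever $y$ is obtained from $x$ by changing a single $0$ to a $1$. The \emph{layer} $L_i$ consists of the points with exactly $i$ ones. A \emph{matched pair} $(S,T;\phi)$ consists of two nonempty vertex sets and a bijection $\phi:S\to T$ with $s\prec\phi(s)$ for every $s\in S$. An \emph{LR solution} is a family of $|S|$ vertex disjoint directed paths of $H$, each starting in $S$ and ending in $T$. The path starting at $s$ is not required to end at $\phi(s)$. Answering a question that arose in monotonicity testing, Lehman and Ron proved the following.

\begin{theorem}[Lehman-Ron~\cite{LR01}]\label{thm:lr}
Every matched pair $(S,T;\phi)$ with $S\subseteq L_i$, $T\subseteq L_j$ and $i<j$ has an LR solution.
\end{theorem}

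The subject of this paper is the following strengthening.

\begin{theorem}[Chakrabarty-Seshadhri~\cite{CS25}]\label{thm:two}
Every matched pair $(S,T;\phi)$ with $S\subseteq L_i$, $T\subseteq L_j$ and $j-i\ge 2$ has two LR solutions with no edge in common.
\end{theorem}

Lehman and Ron use a double induction together with Menger's theorem. The only earlier proof of Theorem~\ref{thm:two} that we know is the one in~\cite{CS25}. It starts from a minimal counterexample, a minimum cut made of vertices and edges, and a maximum flow saturating that cut. It then finds an unsaturated ``gateway'' vertex in each successive layer. The step from one layer to the next counts flow edges among four auxiliary sets, through two case analyses on the position of a vertex relative to the cut.

Our proof imposes no capacities, so there is no cut to analyze, and it needs no induction on the layers or on $|S|$. We route $S$ to $T$ fractionally and minimize the \emph{energy}, the sum of the squares of the edge flows. Minimality is used once, to say that moving a little flow across a square of the hypercube does not help (Lemma~\ref{lem:square}). Summing this inequality around a most loaded vertex shows that no vertex carries more than $1$ (Lemma~\ref{lem:vertex}). Summing it around a most loaded edge shows that no edge carries more than $1/2$ when $j-i\ge2$ (Lemma~\ref{lem:edge}). The first bound gives Theorem~\ref{thm:lr} in \S\ref{sec:lr}, and the two together give Theorem~\ref{thm:two} in \S\ref{sec:gen}. The only combinatorial result we quote in these proofs is K\H{o}nig's theorem~\cite{Kon16}: the edges of a $k$-regular bipartite multigraph can be partitioned into $k$ perfect matchings.

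Chakrabarty and Seshadhri conjecture that there are always $j-i$ pairwise edge disjoint LR solutions. We do not settle that conjecture.

\medskip\noindent
\textbf{Related ideas.} Squares of the hypercube also drive the earlier proofs. They appear as the projections of~\cite{CS25}. Lehman and Ron use them to compare the degrees of adjacent vertices, as do Bastide, Groenland, Jacob and Johnston~\cite{BGJJ24}, who extend Theorem~\ref{thm:lr} to arbitrary families of disjoint chains. Lemma~\ref{lem:edge} is a weighted form of that degree comparison. Energy minimization is Thomson's principle for electrical networks~\cite{DS84}, here with the current restricted to flow upwards; see~\cite[\S2.2]{Yos26} for such flows in general digraphs. Fei and Ferreira Pinto Jr.~\cite{FF25} use the dual energy, defined on functions, to prove a directed Poincar\'e inequality on the hypercube. Examining a most loaded vertex or edge is in the spirit of the classical maximum principle for gradients of harmonic functions; Lu and Miller~\cite{LM26} use an extremal edge for electrical flows on grids. The rounding in Lemma~\ref{lem:round} is standard. What we believe to be new is that the minimum energy routing obeys both capacity bounds automatically.

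\section{A short proof of the Lehman-Ron Theorem}\label{sec:lr}

Fix a matched pair $(S,T;\phi)$ with $S\subseteq L_i$, $T\subseteq L_j$ and $i<j$. Call the vertices of $S\cup T$ \emph{terminals}. As in~\cite{CS25}, we work in the \emph{cover graph} $G$, the subgraph of $H$ induced by
\[
V=\{v : s\preceq v\preceq t \text{ for some } s\in S,\ t\in T\}.
\]
We need two properties of $G$.
\begin{itemize}
\item[(G1)] If $(u,v,w)$ is a path in $G$, then so is $(u,v',w)$, where $v'=u+w-v\neq v$.
\item[(G2)] No edge of $G$ enters a vertex of $S$ or leaves a vertex of $T$.
\end{itemize}
In (G1), the second path flips the same two coordinates in the opposite order, and $v'\in V$ because $u\prec v'\prec w$. Property (G2) holds because $V\subseteq L_i\cup\dots\cup L_j$.

\begin{definition}\label{def:routing}
For $f:E(G)\to\mathbb{R}_{\ge0}$, let $\fin(v)$ and $\fout(v)$ be the sums of $f$ over the edges entering and leaving $v$, and let $\net(v)=\fout(v)-\fin(v)$. We call $f$ a \emph{routing} if $\net$ equals $1$ on $S$, $-1$ on $T$, and $0$ elsewhere. Its \emph{energy} is $\sum_e f(e)^2$.
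\end{definition}

Sending one unit along an arbitrary path from each $s$ to $\phi(s)$ gives a routing. Thus the routings form a nonempty closed subset of $\mathbb{R}^{E(G)}$, which has a point nearest to the origin. From now on, \emph{$f$ is a routing of minimum energy}.

\begin{lemma}[Square inequality]\label{lem:square}
Let $(u,v,w)$ be a path in $G$ with $f(u,v)>0$ and $f(v,w)>0$, and let $v'=u+w-v$. Then
\[
f(u,v)+f(v,w)\ \le\ f(u,v')+f(v',w).
\]
\end{lemma}

\begin{proof}
For small $\eps>0$, moving $\eps$ units from the path $(u,v,w)$ to the path $(u,v',w)$ gives another routing. The energy changes by
\[
2\eps\big(f(u,v')+f(v',w)-f(u,v)-f(v,w)\big)+4\eps^2,
\]
which must be nonnegative. Divide by $\eps$ and let $\eps\to0$.
\end{proof}

Theorem~\ref{thm:lr} follows from the next two lemmas.

\begin{lemma}[Vertex bound]\label{lem:vertex}
Every vertex $v$ has $\fin(v)\le1$ and $\fout(v)\le 1$.
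\end{lemma}

\begin{lemma}[Rounding]\label{lem:round}
Let $k$ be a positive integer. If $\fout(v)\le1$ for all vertices $v$ and $f(e)\le 1/k$ for all edges $e$, then there are $k$ pairwise edge disjoint LR solutions.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lr}]
By Lemma~\ref{lem:vertex}, $f(u,v)\le\fout(u)\le1$ for every edge $(u,v)$. Apply Lemma~\ref{lem:round} with $k=1$.
\end{proof}

The idea behind the vertex bound is that each pair of an edge into $v$ and an edge out of $v$ has its own detour around $v$. If $v$ is heavily loaded, the square inequality forces so much flow onto these detours that some neighbor of $v$ is loaded even more.

\begin{proof}[\bf Proof of Lemma~\ref{lem:vertex}]
Let $M$ be the largest of all the numbers $\fin(x)$ and $\fout(x)$, $x\in V$, and suppose that $M>1$. At terminals these numbers are $0$ or $1$, by (G2). So $\fin(v)=\fout(v)=M$ for some non-terminal $v$. Consider the nonempty sets of in- and out-neighbors
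\[
A=\{a: f(a,v)>0\},\qquad B=\{b: f(v,b)>0\},
\]
and put $v_{ab}=a+b-v$ for $a\in A$, $b\in B$. For fixed $a$, the vertices $v_{ab}$ are distinct out-neighbors of $a$, and none of them is $v$. For fixed $b$, they are distinct in-neighbors of $b$, again different from $v$. Hence
\[
\sum_{b\in B}f(a,v_{ab})\le \fout(a)-f(a,v)<M,
\qquad
\sum_{a\in A}f(v_{ab},b)\le \fin(b)-f(v,b)<M.
\]
Summing Lemma~\ref{lem:square} over the paths $(a,v,b)$ now gives the contradiction
\[
(|A|+|B|)M=\sum_{a,b}\big(f(a,v)+f(v,b)\big)
\le\sum_{a,b}\big(f(a,v_{ab})+f(v_{ab},b)\big)<(|A|+|B|)M.\qedhere
\]
\end{proof}

The rounding uses the usual encoding of disjoint paths as perfect matchings.

\begin{proof}[\bf Proof of Lemma~\ref{lem:round}]
Form a weighted bipartite graph with a left node $v^+$ for each $v\in V\setminus T$ and a right node $v^-$ for each $v\in V\setminus S$. For each edge $(u,v)$ of $G$, the nodes $u^+$ and $v^-$ exist by (G2); join them with weight $kf(u,v)\in[0,1]$. For each non-terminal $v$, join $v^+$ and $v^-$ with weight $k(1-\fout(v))\ge0$. The total weight at every node is $k$.

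No node meets exactly one edge of non-integer weight. So as long as such edges exist, they contain a cycle, necessarily even. Alternately raise and lower the weights around this cycle at the same rate, stopping as soon as one becomes an integer. Repeating this rounds every weight to its floor or ceiling and preserves the total at every node. Read the resulting weights as multiplicities. We get a $k$-regular bipartite multigraph in which each edge of $G$ is represented at most once. By K\H{o}nig's theorem, it splits into $k$ perfect matchings.

Consider the edges of $G$ represented in one matching. Exactly one leaves each vertex of $S$, and exactly one enters each vertex of $T$. A non-terminal $v$ meets none of them if $v^+$ is matched to $v^-$; otherwise exactly one enters $v$ and exactly one leaves it. Since $G$ is acyclic and satisfies (G2), these edges form an LR solution. No edge of $G$ is represented in two of the matchings.
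\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:gen}

We keep the same routing $f$. One more estimate is needed.

\begin{lemma}[Edge bound]\label{lem:edge}
If $(u,v)$ is an edge on which $f$ is largest, then $2f(u,v)\le\net(u)-\net(v)$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:two}]
Since $j-i\ge2$, no edge goes from $S$ to $T$. Thus $\net(u)-\net(v)\le1$ for every edge $(u,v)$, and Lemma~\ref{lem:edge} gives $f\le1/2$ everywhere. Together with Lemma~\ref{lem:vertex}, this lets us apply Lemma~\ref{lem:round} with $k=2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:edge}]
Let $\delta=f(u,v)>0$. Take any edge $(v,w)$ with positive flow, and let $v'=u+w-v$. Since $f(v',w)\le\delta$, Lemma~\ref{lem:square} gives $f(u,v')\ge f(v,w)$. Different choices of $w$ give different vertices $v'$, none equal to $v$. Summing over $w$ and adding the edge $(u,v)$ itself,
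\[
\fout(u)\ \ge\ \fout(v)+\delta .
\]
Likewise, take any edge $(z,u)$ with positive flow, and let $u'=z+v-u$. Since $f(z,u')\le\delta$, Lemma~\ref{lem:square} for the path $(z,u,v)$ gives $f(u',v)\ge f(z,u)$. The vertices $u'$ are distinct and none equals $u$, so
\[
\fin(v)\ \ge\ \fin(u)+\delta .
\]
Adding the two displayed inequalities proves the lemma.
\end{proof}

\noindent
\emph{Remark.} The layers were used only to get (G2), to ensure that $S\cap T=\emptyset$, and to exclude edges from $S$ to $T$. The first two of these hold for every matched pair of antichains. So the same proof gives one LR solution for every such pair, which also follows from~\cite{BGJJ24}. It gives two edge disjoint LR solutions if, in addition, no edge of $H$ goes from $S$ to $T$.

\section{A consequence for monotonicity testing}\label{sec:mono}

This section is not needed for the results above. For $h:\{0,1\}^d\to\{0,1\}$, a \emph{violation} is a pair $x\prec y$ with $h(x)=1$ and $h(y)=0$. A \emph{violated edge} is a violation that is an edge of $H$. The edge tester for monotonicity rests on the directed Poincar\'e inequality of Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky. Chakrabarty and Seshadhri derive routing statements from this inequality, and propose proving directed isoperimetric inequalities by constructing flows. The edge bound gives such a proof of this one, which we state in terms of disjoint violations.

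\begin{theorem}[\cite{GGLRS00}]
If $h$ has $m\ge1$ pairwise vertex disjoint violations, then it has at least $m$ violated edges.
\end{theorem}

\begin{proof}
The violations form a matched pair $(S,T;\phi)$ with $h=1$ on $S$ and $h=0$ on $T$. Define $G$ and $f$ as in \S\ref{sec:lr}. Property (G2) may fail, but Lemmas~\ref{lem:square} and~\ref{lem:edge} use only (G1). Since $\net(u)-\net(v)\le2$ for all $u,v$, we get $f\le1$ on every edge. The set $W=\{v\in V:h(v)=1\}$ satisfies $\sum_{v\in W}\net(v)=m$. Hence at least $m$ edges go from $W$ to $V\setminus W$, and all of them are violated.
\end{proof}

\begin{thebibliography}{GGLRS00}

\bibitem[BGJJ24]{BGJJ24}
Paul Bastide, Carla Groenland, Hugo Jacob, and Tom Johnston.
\newblock Exact antichain saturation numbers via a generalisation of a result of Lehman-Ron.
\newblock {\em Combinatorial Theory}, 4(1), 2024. arXiv:2207.07391.

\bibitem[CS25]{CS25}
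Deeparnab Chakrabarty and C.~Seshadhri.
\newblock Directed hypercube routing, a generalized Lehman-Ron theorem, and monotonicity testing.
\newblock In {\em Innovations in Theoretical Computer Science (ITCS)}, LIPIcs 325, Article 34, 2025. arXiv:2409.02206.

\bibitem[DS84]{DS84}
Peter~G. Doyle and J.~Laurie Snell.
\newblock {\em Random Walks and Electric Networks}.
\newblock Mathematical Association of America, 1984.

\bibitem[FF25]{FF25}
Yumou Fei and Renato Ferreira~Pinto Jr.
\newblock On the spectral expansion of monotone subsets of the hypercube.
\newblock arXiv:2505.02685, 2025.

\bibitem[GGLRS00]{GGLRS00}
Oded Goldreich, Shafi Goldwasser, Eric Lehman, Dana Ron, and Alex Samorodnitsky.
\newblock Testing monotonicity.
\newblock {\em Combinatorica}, 20:301--337, 2000.

\bibitem[K\H{o}n16]{Kon16}
D\'enes K\H{o}nig.
\newblock \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre.
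\newblock {\em Mathematische Annalen}, 77:453--465, 1916.

\bibitem[LM26]{LM26}
Andy Lu and Steven~J. Miller.
\newblock Braess' paradox in uniform affine grid networks.
\newblock arXiv:2608.28938, 2026.

\bibitem[LR01]{LR01}
Eric Lehman and Dana Ron.
\newblock On disjoint chains of subsets.
\newblock {\em Journal of Combinatorial Theory, Series A}, 94(2):399--404, 2001.

\bibitem[Yos26]{Yos26}
Yuichi Yoshida.
\newblock Beyond cut balance: Spectral sparsification of the nonlinear directed Laplacian.
\newblock arXiv:2609.08177, 2026.

\end{thebibliography}

\end{document}
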